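\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cF{\mathscr{F}}
\def\cJ{\mathscr{J}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\cT{\mathscr{T}}
\def\cX{\mathscr{X}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\setminus{\smallsetminus}
\def\dra{\dashrightarrow}
\def\hk{hyper-K\"ahler}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title{On the birational geometry of Moishezon symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukai flops lead from projective \hk\ fourfolds to symplectic manifolds which
are Moishezon but no longer K\"ahler. We prove that every bimeromorphic map
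between Moishezon symplectic fourfolds is a composition of Mukai flops. It
follows that Huybrechts' theorem on the deformations of birational \hk\
manifolds holds for these fourfolds without any K\"ahler hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems govern birational maps between projective \hk\ fourfolds. Such a
map is a composition of Mukai flops, by work of Burns--Hu--Luo,
Cho--Miyaoka--Shepherd-Barron, and Wierzba--Wi\'sniewski (\cite{bhl,cms,ww}).
Its source and target are deformation equivalent, by a theorem of Huybrechts
valid in all dimensions (\cite{h1,h2}).

The flop itself does not need projectivity. Let $P\simeq\P^2$ be a plane in a
holomorphic symplectic manifold $X$ of dimension $4$. Its normal bundle is
$\Omega_P$, so the exceptional divisor $E$ of the blowup
$\pi\colon\widehat X\to X$ of $P$ is the incidence variety in
$P\times P^\vee$. Its second ruling can be contracted (\cite{fn}), by a morphism
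$\pi_+\colon\widehat X\to X^+$ onto a symplectic manifold. If a line bundle $L$
has degree $d$ on $P$, its transform $L^+$ satisfies
\begin{equation}\label{eqn:flop}
\pi_+^*L^+=\pi^*L+dE.
\end{equation}
When $X$ is projective, $X^+$ is Moishezon, and a few flops suffice to lose the
K\"ahler property (see \cite{ba} for examples). The analytic small resolutions of
double EPW sextics constructed in \cite{og} are another source of Moishezon
symplectic manifolds.

By a \emph{Moishezon symplectic fourfold}, we mean a connected compact Moishezon
manifold $X$ of dimension $4$ such that $H^1(X,\cO_X)=0$ and $H^0(X,\Omega^2_X)$
is spanned by a nondegenerate form $\sigma$. It is an algebraic space, not
necessarily a scheme. The cohomological conditions only exclude projective
examples: by the decomposition theorem of Biswas--Cao--Dumitrescu--Guenancia
(\cite{bcdg}), a Moishezon manifold of dimension $4$ with a symplectic form
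which does not satisfy them has a finite \'etale cover that is a product of
tori and K3 surfaces. A \emph{projective model} of $X$ is a $\Q$-factorial
terminal projective variety with nef canonical class which is bimeromorphic
to $X$. Such models exist (Lemma~\ref{lem:model}).

It is natural to ask whether the two theorems above hold for these fourfolds.
The known proofs do not apply. There is no cone theorem on a Moishezon manifold,
and bend-and-break need not stop, since an effective sum of curves can be
homologous to zero (see \cite{ko} for threefolds). Moreover, small deformations
of a Moishezon manifold can leave Fujiki's class $\mathcal C$ of manifolds
bimeromorphic to K\"ahler ones (\cite{ca,lp}). To our knowledge, both questions
were open. We answer them as follows.
\begin{enumerate}
\item[(a)] Let $Y$ be a projective model of a Moishezon symplectic fourfold $X$.
The map $X\dra Y$ is a finite sequence of Mukai flops, followed by the
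contraction of disjoint planes whose lines are homologically trivial.
\item[(b)] Every bimeromorphic map between Moishezon symplectic fourfolds is a
composition of Mukai flops.
\item[(c)] All small deformations of $X$ are in class $\mathcal C$. If $X$ is
bimeromorphic to a \hk\ fourfold, the two are deformation equivalent. Such a
fourfold exists if and only if $X$ has arbitrarily small K\"ahler deformations,
and it always exists when $H^4(X,\Q)$ is generated by $H^2(X,\Q)$.
\end{enumerate}

Item~(a) is Theorem~\ref{theo:mmp}. Let $L$ be the transform on $X$ of a very
ample line bundle on $Y$. We need a plane on which $L$ is negative, and we find
it by Riemann--Roch instead of an extremal ray. The Fujiki relations show that
$L^4$ equals the volume of $L$ (Proposition~\ref{prop:fujiki}). If $L$ were
positive on a covering family of curves on each surface of its base locus, its
cohomology in degrees $\ge2$ would be negligible, and a single $L$-negative
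curve would force $L^4$ to be smaller than the volume
(Proposition~\ref{prop:negative}). This step adapts arguments of Brown
(\cite{br}) and de~Fernex--K\"uronya--Lazarsfeld (\cite{dfkl}).

It remains to see that a surface with no such family is a smooth plane. This is
the longest part of the proof, and it takes up Section~\ref{sec:surfaces}. In
\cite{cms,ww}, the surface is a fiber of a contraction. We have no contraction,
and we combine instead the vanishing theorem, used as in Kawamata's study of
log canonical centers (\cite{ka}), with the fact that the space of lines is a
complete intersection.

Items~(b) and~(c) are deduced from (a) in Corollary~\ref{coro:flops} and
Theorem~\ref{theo:def}. For (c), we flop the Kuranishi family as in \cite{h1}.
One implication, from K\"ahler deformations to a K\"ahler model, is also a case
of a theorem of Perego (\cite{pe}). We do not know whether the homologically
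trivial planes of (a) can occur, and we do not treat higher dimensions or
non-Moishezon manifolds in class $\mathcal C$.

Appendix~\ref{app} contains the statement on deformations of rational curves
that we use, and a construction of \'etale neighborhoods.

\section{The projective model $Y$ and the locus $Z$}\label{sec:model}

Let $X$ be a Moishezon symplectic fourfold. We use freely that Moishezon spaces
are algebraic spaces (\cite{ar}), and that Moishezon manifolds satisfy the
$\partial\bar\partial$-lemma. Given a projective model $Y$, we denote by
$\phi\colon X\dra Y$ the bimeromorphic map, and by
$$p\colon W\longrightarrow X,\qquad q\colon W\longrightarrow Y$$
a common resolution with $W$ smooth and projective.

\begin{lemm}\label{lem:model}
Projective models exist. For each of them, $K_Y$ is trivial and $\phi$ is an
isomorphism in codimension $1$.
\end{lemm}

\begin{proof}
A smooth projective fourfold bimeromorphic to $X$ has an effective canonical
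class. It therefore has a minimal model, because flips exist (\cite{bchm}) and
terminal flips terminate in dimension $4$ (\cite[Theorem~5-1-15]{kmm}).

Let $F$ be the divisor of $p^*\sigma^2$. Write $K_Y=q_*F$ and $F=q^*K_Y+F'$. The
divisors $F$ and $F'$ are effective, and their components are exactly the
exceptional divisors of $p$ and of $q$ respectively. Since $F-F'$ is nef and
$p_*(F'-F)\ge0$, the negativity lemma (\cite[Lemma~3.39]{km}) gives $F'\ge F$.
As $q^*K_Y$ is effective, we get $K_Y=0$ and $F=F'$.
\end{proof}

We fix $Y$ and a very ample line bundle $H$ on it. Let $L$ be the transform of
$H$ on $X$, and let $Z\subset X$ be the complement of the largest open subset on
which $\phi$ is an open embedding. Then $\dim(Z)\le2$ and
$H^0(X,kL)=H^0(Y,kH)$ for all $k$. We have
$$p^*L=q^*H+D,$$
where $D$ is an effective exceptional divisor whose support is the preimage of
the base locus of $|L|$. This base locus is contained in $Z$. Since the sections
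of $L$ embed $X\setminus Z$,
\begin{equation}\label{eqn:pos}
L\cdot C>0\quad\text{for every irreducible compact curve }C\not\subset Z.
\end{equation}

\begin{lemm}\label{lem:uniruled}
Every point of $Z$ lies on a rational curve contained in $Z$. If $\phi$ is a
morphism, this curve can be chosen in a fiber of $\phi$.
\end{lemm}

\begin{proof}
Let $G$ be the normalized graph of $\phi$, and let $g\in G$ be a point over
$x\in Z$. We claim that the fiber $\Phi$ of $G\to Y$ through $g$ is not a point.
If $x$ is a base point of $|L|$, then $g$ lies on the Cartier divisor of $G$
whose pullback is $D$, and all components of that divisor are exceptional over
$Y$. Otherwise, $\phi$ is regular at $x$ and the claim follows from Zariski's
main theorem.

The fibers of $q$ are rationally chain connected because $Y$ is terminal
(\cite[Corollary~1.5]{hm}). Hence so is $\Phi$. Finally, $\Phi\to X$ is finite,
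and its image lies in $Z$ because $\Phi$ has no isolated points.
\end{proof}

In particular, the $2$-dimensional components of $Z$ are uniruled, and $\sigma$
vanishes on them.

\begin{prop}\label{prop:fujiki}
We have $L^4=H^4$.
\end{prop}

\begin{proof}
We first check that every $\alpha\in H^{1,1}(X)$ satisfies the Fujiki relation
\begin{equation}\label{eqn:fujiki}
\int\alpha^4\cdot\int(\sigma\bar\sigma)^2
=6\Bigl(\int\alpha^2\sigma\bar\sigma\Bigr)^2.
\end{equation}
By the $\partial\bar\partial$-lemma, the Kuranishi space of $X$ is smooth and the
differential of the period map identifies its tangent space with $H^{1,1}(X)$
(see \cite{acrt}). There is therefore a deformation of $X$ whose symplectic
forms have classes
$$\sigma_t=\sigma+t\alpha+(c_2t^2+c_3t^3+\cdots)\bar\sigma.$$
The coefficients of $t^2$ and $t^3$ in the equality $\sigma_t^3=0$ give
$$\sigma\alpha^2+c_2\sigma^2\bar\sigma=0,\qquad
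\alpha^3+6c_2\alpha\sigma\bar\sigma+3c_3\sigma^2\bar\sigma=0.$$
Multiplying the first relation by $\bar\sigma$ and the second by $\alpha$, we
obtain~\eqref{eqn:fujiki}.

By Lemma~\ref{lem:model}, $Y$ is a projective symplectic variety with
$h^1(\cO_Y)=0$ and a unique reflexive $2$-form up to scalars. On such a variety,
the top self-intersection on $H^2$ is proportional to the square of the
Beauville--Bogomolov form (\cite[Theorem~2]{sc}). Evaluating the constant on
$\sigma+\bar\sigma$, we see that $H$ also satisfies~\eqref{eqn:fujiki}, the
integrals being computed on $W$. Since $p(D)\subset Z$, the form $p^*\sigma$
vanishes on each component of $D$, so that
$$\int_W\bigl((p^*L)^2-(q^*H)^2\bigr)\sigma\bar\sigma
=\int_D(p^*L+q^*H)\,\sigma\bar\sigma=0.$$
The proposition follows.
\end{proof}

\section{The surfaces contained in $Z$}\label{sec:surfaces}

We say that a compact irreducible surface $S$ is \emph{$L$-positive} if, on the
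minimal resolution $\widetilde S$ of its normalization, $L$ has positive degree
on the fibers of some $\P^1$-fibration or, when $\widetilde S=\P^2$, on the
lines. This section is devoted to the following result.

\begin{theo}\label{theo:planes}
The $2$-dimensional components of $Z$ which are not $L$-positive are smooth
planes on which $L$ has nonpositive degree. They are pairwise disjoint.
\end{theo}

For a nonconstant map $f$ from $\P^1$ to a symplectic manifold $V$ of
dimension~$4$, we denote by $M_f$ the germ of $\Hom(\P^1,V)$ at $f$. By
Lemma~\ref{lem:ran}, it is defined in $H^0(f^*T_V)$ by $h^0(f^*T_V)-5$
equations.

\subsection{The normalization}
The first step is local around the surface. We will also need it on a noncompact
manifold.

\begin{lemm}\label{lem:dichotomy}
Let $V$ be a symplectic manifold of dimension $4$, let $Z\subset V$ be a closed
analytic subset of dimension $\le2$, and let $L$ be a line bundle on $V$
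satisfying~\eqref{eqn:pos}. Let $S\subset Z$ be a compact irreducible uniruled
Moishezon surface which is not $L$-positive. Then the normalization of $S$ is
$\P^2$, and $L$ has nonpositive degree on it.
\end{lemm}

\begin{proof}
We start with an observation. Suppose that $f\colon\P^1\to S$ is nonconstant,
passes through a smooth point of $Z$, and satisfies $\deg(f^*L)\le0$. Then all
small deformations of $f$ have their image in $Z$ by~\eqref{eqn:pos}, hence in
$S$.

Assume that $\widetilde S\ne\P^2$. Then $\widetilde S$ has a $\P^1$-fibration.
Let $F$ be a general fiber and let $f\colon F\to V$ be the induced map. The
observation applies to $f$. A component of $M_f$ has dimension at least $5$, and
over a dense Zariski open subset of it, the maps lift to a family of maps
$g\colon\P^1\to\widetilde S$. This family is dominant, since the birational
parametrizations of one curve depend on only $3$ parameters. A general $g$ is
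therefore free, and $2-K_{\widetilde S}\cdot g\ge5$.

When we specialize to $f$ along an arc, the cycle $g_*\P^1$ tends to $F+R$, where
$R$ is effective and is contracted in $S$. The resolution being minimal, we have
$K_{\widetilde S}\cdot R\ge0$. Hence $-K_{\widetilde S}\cdot g\le2$, a
contradiction. Thus $\widetilde S=\P^2$, which has no exceptional curves.
\end{proof}

From now on, $S$ is a $2$-dimensional component of $Z\subset X$ which is not
$L$-positive, and $\nu\colon\P^2\to S\subset X$ is its normalization. We write
$T$ for the tangent bundle of $\P^2$.

\subsection{The conductor}

\begin{lemm}\label{lem:conductor}
There is a nonzero ideal $\cJ\subset\cO_{\P^2}$ such that
$\nu_*\cJ\subset\cO_S$ and the divisorial part of the subscheme defined by $\cJ$
has degree at most $2$.
\end{lemm}

\begin{proof}
Choose $W$ so that its exceptional divisors $E_i$ have simple normal crossings
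and at least one of them maps onto $S$. Write $K_W=\sum a_iE_i$. Since $Y$ is
$\Q$-factorial, some effective exceptional divisor is $q$-antiample
(\cite[Lemma~2.62]{km}). Adding a small multiple of it to $D$ and perturbing, we
find a $\Q$-divisor $G=\sum g_iE_i$, with all $g_i>0$, such that $p^*L-G$ is
ample and the minimum
$$c=\min\bigl\{(a_i+1)/g_i\mid p(E_i)=S\bigr\}$$
is attained for a single divisor, which we call $E$. Set
$N=\lceil K_W-cG\rceil$. The coefficient of $E$ in $N$ is $-1$, and the other
divisors that map onto $S$ have nonnegative coefficients. We can write
\begin{equation}\label{eqn:N}
N\equiv K_W+\Delta+c(p^*L-G)-c\,p^*L,
\end{equation}
where $\Delta$ is supported on the $E_i\ne E$ and has coefficients in $[0,1)$.

Relative Kawamata--Viehweg vanishing gives $R^1p_*\cO_W(N)=0$, so that
$$p_*\cO_W(N+E)\longrightarrow p_*\cO_E(N+E)$$
is surjective. Its source is an ideal of $\cO_X$ which is trivial at a general
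point of $S$, and its kernel consists of the sections that vanish on $S$. Its
target is therefore a nonzero ideal of $\cO_S$. The map $E\to S$ factors through
a map $\rho\colon E\to\P^2$. Hence this ideal is $\nu_*\cJ$, where
$\cJ=\rho_*\cO_E(N+E)$ is an ideal of $\cO_{\P^2}$.

The class $-p^*L$ is nef on $E$. By~\eqref{eqn:N} and adjunction, $(N+E)|_E$ is
the sum of $K_E+\Delta|_E$ and an ample class. Kawamata--Viehweg vanishing, on
$E$ and for $\rho$, gives $H^2(\P^2,\cJ)=0$. If the divisorial part has degree
$b$, this group is $H^2(\P^2,\cO(-b))$. Hence $b\le2$.
\end{proof}

\subsection{Deformations of lines}

\begin{prop}\label{prop:immersion}
The map $\nu$ is an immersion.
\end{prop}

\begin{proof}
Fix a general point $o\in\P^2$. For a line $\ell$ through $o$, or close to such a
line, set $f=\nu|_\ell$. By the observation in the proof of
Lemma~\ref{lem:dichotomy}, the small deformations of $f$ lie in $S$. They lift
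to the normalization, where they are parametrized lines. The map
$H^0(T|_\ell)\to H^0(f^*T_X)$ is injective, so $(M_f)_{\rm red}$ is smooth of
dimension $5$.

By Lemma~\ref{lem:ran}, $M_f$ is then a complete intersection. Any retraction
$M_f\to(M_f)_{\rm red}$ is therefore finite and flat. Its degree $m$ is the
multiplicity of $\Hom(\P^1,X)$ at a general line, and so it does not depend on
$\ell$.

Let $\cT\subset f^*T_X$ be the saturation of $T|_\ell$. It is an ample
Lagrangian subbundle, and the quotient is $\cT^\vee$. Hence
\begin{equation}\label{eqn:h0}
H^0(f^*T_X)=H^0(\cT),\qquad
h^0(f^*T_X)=5+\operatorname{length}(\cT/T|_\ell).
\end{equation}
Assume that $\nu$ is an immersion outside a finite set. For $\ell$ general, we
have $h^0(f^*T_X)=5$, and thus $m=1$. Then $M_f$ is smooth for every line through
$o$, and~\eqref{eqn:h0} shows that $\nu$ is an immersion everywhere. The next
lemma completes the proof.
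\end{proof}

\begin{lemm}\label{lem:cusp}
There is no curve along which $\nu$ fails to be an immersion.
\end{lemm}

\begin{proof}
Let $\Gamma$ be such an irreducible curve. Near a general point $x\in\Gamma$,
choose coordinates $(z,y)$ such that $\Gamma=\{y=0\}$ and $z$ is the pullback of
a function on $X$. The pullback of any function on $X$ that vanishes on $\Gamma$
is divisible by $y^2$. Lemma~\ref{lem:conductor} then shows that $\cJ$ is
generated by $y^2$ at $x$, that $\Gamma$ is a line, and that there is no other
such curve. Thus the ring of pulled back functions is $\C\{z,y^2,y^3\}$. In
suitable coordinates $x_1,\dots,x_4$ on $X$, we have
$$\nu(z,y)=(z,y^2,y^3,0).$$
The equality $\nu^*\sigma=0$ gives
$\sigma(\partial_1,\partial_2)=\sigma(\partial_1,\partial_3)=0$ at $\nu(x)$.
Since $\sigma$ is nondegenerate, $\sigma(\partial_2,\partial_3)\ne0$ at that
point.

\smallskip
\noindent{\it The multiplicity $m$ is $2$.}
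Let $\ell$ be a general line, meeting $\Gamma$ at $x$, and use $y$ as a
coordinate on $\ell$. Near $x$, the bundle $\cT$ is generated by $\partial_1$ and
$\partial_2+\frac32y\partial_3$, and $\cT/T|_\ell$ has length $1$.
By~\eqref{eqn:h0}, the germ $M_f$ is a hypersurface $\{w^m=0\}$ in $\C^6$. Take
$v\in H^0(\cT)\setminus H^0(T|_\ell)$ and write it near $x$ as
$$v=a\partial_1+u(\partial_2+\tfrac32y\partial_3),\qquad u(0)\ne0.$$
We compute the obstruction in $H^1(f^*T_X)$ to extending $v$ to second order.
Near $x$, we use the extension
$$(z+\eps a,\ y^2+\eps u,\ y^3+\tfrac32\eps yu,\ 0).$$
On the affine curve $\ell\setminus\{x\}$, we use an extension that factors
through $\P^2$. It satisfies $x_4=0$ and $x_3=x_2^{3/2}$. Since
$$(y^2+\eps u)^{3/2}
=y^3+\tfrac32\eps yu+\tfrac38\eps^2u^2y^{-1}+\cdots,$$
the obstruction cocycle is $\frac38u^2y^{-1}\partial_3$ modulo $\cT$.

Serre duality and $\sigma$ identify $H^1(f^*T_X)^\vee$ with
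$H^0(f^*T_X\otimes\omega_\ell)=H^0(\cT\otimes\omega_\ell)$. This space has
dimension $2$, whereas $H^0(T|_\ell\otimes\omega_\ell)=\C\,df$. It therefore
contains a section $\eta$ whose value at $x$ has a nonzero $\partial_2$
component. The pairing of the obstruction with $\eta$ is the residue
$\frac38u(0)^2\sigma(\partial_3,\eta(x))$, which is nonzero. Hence $m=2$.

\smallskip
\noindent{\it A degree computation.}
Now let $\ell$ be any line through $o$, and let $x$ be its intersection with
$\Gamma$. Being flat of degree $2$ over its smooth support, $M_f$ is isomorphic
to $\{w^2=0\}\subset\C^6$. By~\eqref{eqn:h0}, the sheaf $\cT/T|_\ell$ has length
$1$, and it is supported at $x$. As $\ell$ varies, the $1$-dimensional spaces
$$Q_\ell=H^0(f^*T_X)/H^0(T|_\ell),\qquad
Q'_\ell=H^0(f^*T_X\otimes\omega_\ell)/\C\,df$$
thus form line bundles $Q$ and $Q'$ on the pencil, which we identify with
$\Gamma$.

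The second order obstruction is a quadratic map $H^0(f^*T_X)\to H^1(f^*T_X)$. It
is given by the Atiyah class of $T_X$, so it varies holomorphically with $\ell$.
The equation $w^2=0$ shows that it is nonzero and factors through $Q_\ell$. Its
image is orthogonal to $df$ by Lemma~\ref{lem:ran}. We obtain a trivialization
of $Q^{\otimes2}\otimes Q'$.

On the other hand, $Q_\ell=\cT/T|_\ell$ and
$Q'_\ell=(\cT/T|_\ell)\otimes\omega_\ell$. Multiplication by vector fields on
$\ell$ therefore induces isomorphisms
$Q'_\ell\otimes T_{\ell,x}\simeq Q_\ell$, holomorphic in $\ell$. The lines
$T_{\ell,x}$ form the normal bundle of $\Gamma$ in $\P^2$, which has degree $1$.
Hence $3\deg(Q')+2=0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:planes}}
Let $P\to X$ and $P'\to X$ be the normalizations of two components of $Z$ that
are not $L$-positive; we allow them to be the same. Both are immersions of
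$\P^2$, with normal bundle $\Omega_{\P^2}$. Let $R$ be the fiber product
$P\times_XP'$, with the diagonal removed if $P=P'$. The diagonal is open and
closed, so $R$ is compact, and it has dimension at most $1$. We must show that
$R$ is empty.

\smallskip
\noindent{\it The set $R$ is finite.}
By Lemma~\ref{lem:etale}, we can embed $P$ in a manifold $V$ which is \'etale
over $X$. The normal bundle of $P$ is negative. By Grauert's criterion
(\cite{gr}), after shrinking $V$, there are holomorphic functions on $V$ whose
common zero set is $P$.

The smooth surface $\Sigma=V\times_XP'$ is \'etale over $P'$ and contains $R$.
Let $\Gamma\subset R$ be an irreducible curve. We have $K_\Sigma\cdot\Gamma\le-3$,
hence $\Gamma^2>0$ by adjunction. A holomorphic function on $\Sigma$ that
vanishes on $\Gamma$ must then vanish near $\Gamma$: otherwise, its divisor would
have positive degree on $\Gamma$. So a neighborhood of $\Gamma$ in $\Sigma$ maps
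to $P$, which contradicts $\dim(R)\le1$.

\smallskip
\noindent{\it The set $R$ is empty.}
Suppose that $(x,x')\in R$. Take disjoint copies of $P$ and $P'$ and identify
$x$ with $x'$. Since $R$ is finite, the resulting space maps to $X$ locally
injectively. Lemma~\ref{lem:etale} provides a manifold $V$, \'etale over $X$, in
which $P$ and $P'$ are embedded and meet at $x$ only.

Let $V^+$ be the Mukai flop of $V$ along $P$. Let $Z^+$ be the union of
$P^\vee$ and the transform of the preimage of $Z$. The sections of $L$ give
sections of $L^+$ which immerse $V^+\setminus Z^+$, so~\eqref{eqn:pos} holds for
$L^+$ and $Z^+$.

The strict transform $\widehat P'$ of $P'$ in the blowup of $P$ has a curve over
$x$. The morphism $\pi_+$ is injective on $\pi^{-1}(x)$, so it maps
$\widehat P'$ bijectively onto a surface $S^+\subset Z^+$. The normalization of
$S^+$ has a birational morphism to $P'$ that contracts a curve, so it is not
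$\P^2$. By Lemma~\ref{lem:dichotomy}, $S^+$ is $L^+$-positive. But $L$ has
nonpositive degree on both $P$ and $P'$. By~\eqref{eqn:flop}, $L^+$ has
nonpositive degree on every curve of $\widehat P'$ not contained in $E$. This
contradiction proves the theorem.\qed

\section{Factorization into Mukai flops}

We keep the notation of Section~\ref{sec:model}. A line bundle is \emph{nef} if
it has nonnegative degree on every compact curve.

\subsection{Existence of a negative plane}

\begin{prop}\label{prop:negative}
If $L$ is not nef, $Z$ contains a smooth plane on which $L$ has negative degree.
\end{prop}

\begin{proof}
Assume that there is no such plane. By Theorem~\ref{theo:planes}, the surfaces in
$Z$ that are not $L$-positive are disjoint planes on which $L$ is trivial.
Grauert's criterion contracts them to points, by a morphism $X\to\overline X$
onto a normal Moishezon space. We have
\begin{equation}\label{eqn:sym}
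H^1(\P^2,\Sym^jT)=0\quad\text{for all }j\ge0,
\end{equation}
so $L$ descends to a line bundle on $\overline X$ by the theorem on formal
functions. We still denote it by $L$, and we denote the image of $Z$ by
$\overline Z$.

Let $C\subset\overline X$ be an irreducible curve with $L\cdot C<0$. Let
$\beta\colon X'\to\overline X$ be the blowup of its ideal, let $E$ be the
exceptional Cartier divisor, and set
$$M=m\beta^*L-E.$$
All sections of $L$ vanish on $C$, so their $m$th powers give sections of $M$.
Hence $M$ has no base points outside $\beta^{-1}(\overline Z)$.

A surface in $\beta^{-1}(\overline Z)$ which is not contained in $E$ is
birational to an $L$-positive component of $Z$. A suitable resolution of it
carries a base-point-free family of curves $F$ with $L\cdot F>0$. There are
finitely many such surfaces, and we take $m$ so large that $M\cdot F>0$ for each
of them.

\begin{lemm}\label{lem:growth}
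Let $\cF$ be a coherent sheaf on $X'$ whose support has dimension at most $d$,
with $d\ge1$. For all $i\ge2$, we have $h^i(\cF\otimes M^k)=O(k^{d-1})$ as
$k\to+\infty$.
\end{lemm}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. After filtering $\cF$, we
may assume that it is a torsion-free sheaf on an irreducible reduced subspace
$V$ of dimension $d\ge2$.

If $V\subset E$, the higher direct images of $\cF\otimes M^k$ under $\beta$
vanish for $k\gg0$, and its direct image is supported on $C$. The groups in
question are then zero.

If $V$ is one of the surfaces above, $H^2(\cF\otimes M^k)$ is dual to
$\Hom(\cF\otimes M^k,\omega_V)$. A nonzero homomorphism gives, on a general curve
$F$, a nonzero map from a fixed vector bundle twisted by $M^k$ to a fixed line
bundle. This is impossible for $k\gg0$.

Otherwise, $V\not\subset\beta^{-1}(\overline Z)$ and some section of $M$ is
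nonzero on $V$. It gives exact sequences
$$0\to\cF\otimes M^{k-1}\to\cF\otimes M^k\to\cF'\otimes M^k\to0,$$
where the support of $\cF'$ has dimension at most $d-1$. Summing over $k$, we
conclude by induction.
\end{proof}

The lemma gives $\chi(M^k)\le h^0(M^k)+O(k^3)$. We also have
$h^0(X',M^k)\le h^0(Y,kmH)$. Comparing leading terms and using
Proposition~\ref{prop:fujiki}, we obtain
$$M^4\le m^4H^4=m^4L^4.$$
On the other hand, $E$ lies over the curve $C$ and $-E$ is $\beta$-ample.
Therefore $(\beta^*L)^2\cdot E\equiv0$ and $\beta^*L\cdot E^3=e\,(L\cdot C)$ for
some $e>0$, so that
$$M^4=m^4L^4-4me\,(L\cdot C)+E^4.$$
Since $L\cdot C<0$, this exceeds $m^4L^4$ for large $m$, a contradiction.
\end{proof}

\subsection{The minimal model program}

\begin{theo}\label{theo:mmp}
Let $X$ be a Moishezon symplectic fourfold and let $Y$ be a projective model of
$X$. The map $\phi$ factors as
$$X=X_0\dra X_1\dra\cdots\dra X_r\xrightarrow{\ c\ }Y,$$
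where
\begin{itemize}
\item[\rm(a)] each $X_i\dra X_{i+1}$ is the Mukai flop of a plane whose lines
have nonzero class in $H_2(X_i,\Q)$;
\item[\rm(b)] $c$ is a morphism whose exceptional locus is a disjoint union of
planes, one over each singular point of $Y$, and the lines of these planes have
class zero in $H_2(X_r,\Q)$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\mu(X)$ be the sum, over all irreducible surfaces $S\subset X$, of the
multiplicity along $S$ of a general member of $|L|$. It is a nonnegative integer.

If $L$ is not nef, Proposition~\ref{prop:negative} gives a plane $P$ on which $L$
has degree $d<0$. Its flop $X^+$ is a Moishezon symplectic fourfold with the same
projective model $Y$. By~\eqref{eqn:flop}, the multiplicity of $|L^+|$ along
$P^\vee$ is the sum of $d$ and the multiplicity of $|L|$ along $P$. The other
multiplicities do not change, hence $\mu(X^+)<\mu(X)$. After finitely many
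flops, we may therefore assume that $L$ is nef.

The effective $q$-exceptional divisor $D$ is then $q$-nef. It is zero by the
negativity lemma, so $\phi$ is a morphism $c$, with exceptional locus $Z$. By
Lemma~\ref{lem:uniruled}, each point of $Z$ lies on a contracted rational curve.
By Lemma~\ref{lem:ran}, this curve moves in a family of dimension at least $2$.
The members of the family are contracted, so they lie in a $2$-dimensional
component $S$ of $Z$, and $c(S)$ must be a point. Thus $Z$ is a union of surfaces
on which $L$ is trivial. By Theorem~\ref{theo:planes}, these are disjoint planes.
The fibers of $c$ are connected, and a small contraction is an isomorphism over
the smooth locus of its target. Hence there is exactly one plane over each
singular point of $Y$, and there are no others.

Let $P$ be one of these planes. Since $Y$ is $\Q$-factorial, every divisor on
$X_r$ has a multiple which is pulled back from $Y$, so it has degree $0$ on $P$.
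The Hodge structure $H^2(X_r,\Q)$ is polarizable, being contained in that of a
projective resolution, and its Hodge classes are $\Q$-divisor classes. The
restriction map to $H^2(P,\Q)$ is a morphism of Hodge structures which vanishes
on Hodge classes. By semisimplicity, it is zero.
\end{proof}

\begin{coro}\label{coro:flops}
Every bimeromorphic map $X\dra X'$ between Moishezon symplectic fourfolds is a
composition of Mukai flops.
\end{coro}

\begin{proof}
We apply Theorem~\ref{theo:mmp} to $X$ and $X'$ with the same projective model.
We may then assume that there are morphisms $c\colon X\to Y$ and
$c'\colon X'\to Y$ as in (b).

Let $P$ be the plane of $X$ over a singular point $y$. The bundle
$I_P/I_P^2\simeq T$ is globally generated, and its sections lift to the formal
neighborhood of $P$ by~\eqref{eqn:sym}. Hence $\mathfrak m_y\cO_X=I_P$. The
exceptional divisor of the blowup of $P$ has ample conormal bundle. It follows
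that the blowup of all these planes in $X$ is the normalized blowup of the
singular points of $Y$. The same holds for $X'$. Over each singular point, the
exceptional divisor is the incidence variety, which has exactly two
$\P^1$-fibrations. So $X'$ is obtained from $X$ by flopping the planes for which
the two contracted fibrations differ.
\end{proof}

\section{Deformations}

Let $\cX\to B$ be the Kuranishi family of a Moishezon symplectic fourfold $X$.
As recalled in the proof of Proposition~\ref{prop:fujiki}, the germ $B$ is smooth
of dimension $b_2(X)-2$, and the period map is an immersion.

\begin{theo}\label{theo:def}
Let $X$ be a Moishezon symplectic fourfold. All small deformations of $X$ are in
Fujiki's class $\mathcal C$. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is bimeromorphic to a K\"ahler symplectic fourfold;
\item[\rm(ii)] $X$ has arbitrarily small K\"ahler deformations;
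\item[\rm(iii)] every projective model of $X$ is smooth.
\end{itemize}
They hold if $H^4(X,\Q)$ is generated by $H^2(X,\Q)$. Finally, $X$ is deformation
equivalent to every K\"ahler symplectic fourfold which is bimeromorphic to it.
\end{theo}

The proof uses Huybrechts' construction from \cite{h1}. We recall it to show that
it does not require a K\"ahler class.

\begin{lemm}\label{lem:familyflop}
Let $X^+$ be the Mukai flop of $X$ along a plane $P$ whose lines have nonzero
class in $H_2(X,\Q)$. There is a Kuranishi family $\cX^+\to B$ of $X^+$ such that
$\cX^+_b$ is bimeromorphic to $\cX_b$ for all $b$, and isomorphic to it for $b$
outside a hypersurface.
\end{lemm}

\begin{proof}
The form $\sigma$ identifies $H^1(T_X)\to H^1(N_{P/X})$ with the restriction map
$H^1(\Omega_X)\to H^1(\Omega_P)=\C$, which is nonzero by hypothesis. Since
$H^0(N_{P/X})=0$, the plane deforms to a $\P^2$-bundle $\cP$ over a smooth
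hypersurface $\{t=0\}$ of $B$. The normal bundle of $\cP$ in $\cX$ restricts to
$P$ as the nonsplit extension of $\cO_P$ by $\Omega_P$, that is, as
$\cO_P(-1)^{\oplus3}$. The same holds on nearby fibers by rigidity.

The exceptional divisor of the blowup of $\cP$ is thus a
$(\P^2\times\P^2)$-bundle with normal bundle $\cO(-1,-1)$ on each fiber. We
contract it in the other direction (\cite{fn}) and obtain $\cX^+\to B$. The
function $t$ vanishes to order $1$ along $\cP$, and its strict transform cuts out
the incidence variety in each $\P^2\times\P^2$. Hence $\cX^+\to B$ is smooth. Its
fibers over $\{t=0\}$ are the Mukai flops of those of $\cX$, and the other fibers
are unchanged.

Under the identifications $H^2(X,\C)=H^2(X\setminus P,\C)=H^2(X^+,\C)$, the two
families have the same period map. The Kodaira--Spencer map of $\cX^+$ is
therefore injective, hence bijective.
\end{proof}

\begin{proof}[Proof of the theorem]
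Choose a projective model $Y$ and a factorization as in Theorem~\ref{theo:mmp}.
By the lemma, there is a Kuranishi family $\cX_r\to B$ of $X_r$ whose fibers are
bimeromorphic to those of $\cX$, and isomorphic to them outside a hypersurface
$B'\subset B$.

The variety $Y$ has rational singularities, so $R^1c_*\cO_{X_r}=0$. Hence $c$
extends to a fiberwise bimeromorphic morphism from $\cX_r$ to a deformation of
$Y$ (\cite[Proposition~11.4]{km92}). Small deformations of a compact K\"ahler
space with rational singularities are K\"ahler (\cite[Proposition~5]{na}). This
proves the first assertion.

A K\"ahler symplectic fourfold bimeromorphic to $X$ is Moishezon, hence
projective, and we may take it as our model $Y$. Then $X_r=Y$. For
$b\notin B'$, the fiber $\cX_b$ is a small deformation of $Y$, so it is K\"ahler.
This proves the last assertion and the implication (i)$\,\Rightarrow\,$(ii). The
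implication (iii)$\,\Rightarrow\,$(i) is clear.

Assume now that $Y$ is singular. Then $X_r$ contains a plane $P$ whose lines are
homologically trivial. Let $f$ be a parametrized line in $P$. The space $M_f$ has
dimension $5$ because $h^0(f^*T_{X_r})=5$. By Lemma~\ref{lem:ran}, the relative
space of maps has dimension at least $5+\dim(B)$ at $f$, so it maps onto a
neighborhood of the origin in $B$. Every small deformation of $X_r$ therefore
contains a homologically trivial curve and is not K\"ahler. The same is true of
$\cX_b$ for $b\notin B'$. Since being K\"ahler is an open condition, (ii) fails.

In this situation, all products of classes of degree $2$ vanish on $P$, whereas
$P\cdot P=c_2(\Omega_P)=3$. So $H^4(X_r,\Q)$ is not generated by $H^2(X_r,\Q)$.
As $X$ and $X_r$ are diffeomorphic, the proof is complete.
\end{proof}

\begin{coro}
A Moishezon symplectic fourfold with the rational cohomology ring of the Hilbert
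square of a K3 surface is obtained by Mukai flops from a projective symplectic
fourfold, and is deformation equivalent to it.
\end{coro}

\begin{proof}
In that ring, $H^4=\Sym^2H^2$. We apply Theorems~\ref{theo:def}
and~\ref{theo:mmp}.
\end{proof}

\appendix
\section{Rational curves and \'etale neighborhoods}\label{app}

The dimension estimate in the following lemma is due to Ran (\cite{ra}). We need
it for manifolds that are neither compact nor K\"ahler, and we need the number of
equations. The proof uses the integration of the $2$-form over the curve, as in
\cite{lpa}.

\begin{lemm}\label{lem:ran}
Let $(V,\sigma)$ be a holomorphic symplectic manifold of dimension $4$ and let
$f\colon\P^1\to V$ be a nonconstant holomorphic map.
\begin{itemize}
\item[\rm(a)] The germ $M_f$ is the zero scheme of a holomorphic map from a
neighborhood of $0$ in $H^0(f^*T_V)$ to the hyperplane of $H^1(f^*T_V)$
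orthogonal to $df$. This hyperplane has dimension $h^0(f^*T_V)-5$.
\item[\rm(b)] Suppose that $V$ is a fiber of a smooth proper family of symplectic
manifolds over a smooth germ $B$, and that $f_*[\P^1]=0$ in $H_2(V,\Q)$. Then the
relative space of maps has dimension at least $5+\dim(B)$ at $f$.
\end{itemize}
\end{lemm}

\begin{proof}
The maps $g\colon\P^1\to V$ of H\"older class $C^{1,1/2}$ form a complex Banach
manifold. Its subspace $\Hom(\P^1,V)$ is the zero scheme of the holomorphic
section $g\mapsto\bar\partial g$ of the bundle whose fiber at $g$ is the space of
$(0,1)$-forms of class $C^{0,1/2}$ with values in $g^*T_V$. The linearization at
$f$ is Fredholm, with kernel $H^0(f^*T_V)$ and cokernel $H^1(f^*T_V)$. Its index
is $4$, because $f^*T_V$ has degree $0$.

The formula
$$\lambda_g(\eta)=\int_{\P^1}\sigma(\partial g,\eta)$$
defines a holomorphic linear form on this bundle. It is nonzero at $f$, where it
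induces the pairing with $df$ on $H^1(f^*T_V)$. Since $\sigma$ is closed, for $g$
near $f$ we have
$$\lambda_g(\bar\partial g)=\int_{\P^1}g^*\sigma=\int_{\P^1}f^*\sigma=0.$$
Hence $\bar\partial$ is a section of the subbundle $\ker(\lambda)$, and the
implicit function theorem gives (a). For (b), we apply the same argument to maps
into the fibers of the family. The integral of $g^*\sigma_b$ vanishes because the
homology class is zero.
\end{proof}

\begin{lemm}\label{lem:etale}
Let $K$ be a compact metric space, let $X$ be a complex manifold, and let
$\nu\colon K\to X$ be continuous and locally injective. Then $\nu$ factors as an
embedding $K\to V$ into a complex manifold followed by a local biholomorphism
$V\to X$.
\end{lemm}

\begin{proof}
Fix a Riemannian distance on $X$. By compactness, there are $\delta,\eps>0$ such
that $\nu$ is injective on subsets of diameter at most $3\delta$, and such that
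$\delta\le d(a,a')\le3\delta$ implies $d(\nu(a),\nu(a'))>2\eps$. Consider the
pairs $(a,x)\in K\times X$ with $d(\nu(a),x)<\eps$, and identify $(a,x)$ with
$(a',x)$ when $d(a,a')<\delta$. By the choice of $\eps$, this is an equivalence
relation, and two inequivalent pairs over the same point satisfy
$d(a,a')>3\delta$. The quotient $V$ is therefore Hausdorff. The balls of radius
$\eps$ centered at the points $\nu(a)$ are charts for $V$, and
$a\mapsto(a,\nu(a))$ is the required embedding.
\end{proof}

\end{document}
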